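\documentclass[11pt, a4paper, twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\spann}{\mathrm{span}}
\newcommand{\inter}{\mathrm{int}\,}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\LE}{\mathrm{G}}
\renewcommand{\labelenumi}{\roman{enumi})}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Lattice points, residue classes and successive minima]{Residue classes of lattice points and the discrete form of Minkowski's Second Theorem}
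\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the monotonicity property that Malikiosis proposed as a route to the Betke--Henk--Wills conjecture on lattice points and successive minima. We show that it fails by an exponential factor for bodies that are nearly extremal in that conjecture. For every $r\geq 2$ there are centrally symmetric bodies in $\R^n$ with first minimum above $2/(r+1)$ that contain almost $(r+1)^n$ lattice points, but meet only an exponentially small share of the residue classes modulo $r$. Such a collapse can occur only between consecutive moduli, and we prove monotonicity under a gap condition that does not involve the dimension. We also show that the conjecture implies Malikiosis's inequality for families of convex subsets of a tile. The conjecture itself is neither proved nor disproved.
\end{abstract}

\subjclass{11H06, 11P21, 52C07, 52C22}
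\keywords{Lattice points in convex bodies, Successive minima, Minkowski's Second Theorem, Discrete monotonicity property}

\maketitle

\section{Introduction and Results}
\label{sec:intro}

We write $\K^n$ for the family of convex bodies in $\R^n$, that is, of compact convex sets having interior points. For $K\in\K^n$, let $\cs(K)=\frac12(K-K)$ and let
\[
\lambda_i(K)=\min\big\{\lambda>0:\dim\spann(\lambda\,\cs(K)\cap\Z^n)\geq i\big\},\qquad 1\leq i\leq n,
\]
be the successive minima. The upper bound in Minkowski's Second Theorem \cite[Ch.~2]{gl} reads
\begin{equation}
\label{eq:minkowski}
\vol(K)\leq\prod_{i=1}^n\frac{2}{\lambda_i(K)}.
\end{equation}
Betke, Henk and Wills \cite{bhw} asked for a version of \eqref{eq:minkowski} for the lattice point enumerator $\LE(K)=|K\cap\Z^n|$. In terms of the integers $q_i(K)=\lfloor 2/\lambda_i(K)+1\rfloor$, they proved
\begin{equation}
\label{eq:first}
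\LE(K)\leq q_1(K)^n
\end{equation}
and made the following conjecture. They considered the case $K=-K$, and the extension to all convex bodies is due to Malikiosis \cite{malikiosis}.

\begin{conjecture}[Betke, Henk, Wills]
\label{conj:bhw}
Every $K\in\K^n$ satisfies
\[
\LE(K)\leq\prod_{i=1}^n q_i(K).
\]
\end{conjecture}

The conjecture holds for $n=2$ \cite{bhw}, for $n=3$ \cite{malikiosis} and for ellipsoids \cite{ellipsoids}. Henk \cite{henk} and Malikiosis \cite{malikiosis} proved it up to a factor exponential in $n$. Bounds that become sharp for large dilates were given by Freyer and Lucas \cite{fl}, Tointon \cite{tointon}, and Wang and Xue \cite{wx}. The last of these is $\LE(K)\leq\prod_{i}(2/\lambda_i(K)+i)$.

Two ways of attacking the exact inequality were put forward in \cite{malikiosis}. The first imitates the classical proofs of \eqref{eq:minkowski}. These rest on the fact that the share of the torus $\R^n/r\Z^n$ covered by a convex set does not increase with $r$ (cf.\ \cite{bwz}). For an integer $r\geq1$, let
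\[
\delta_r(K)=r^{-n}\,\big|\{x+r\Z^n:x\in K\cap\Z^n\}\big|
\]
be the share of the residue classes modulo $r$ that $K$ meets. The \emph{discrete monotonicity property} \cite[Definition 4.2.1]{malikiosis} requires that
\begin{equation}
\label{eq:mono}
\delta_r(K)\geq\delta_s(K)\qquad\text{for } r<s,
\end{equation}
together with the analogous inequalities for all subgroups of $\Z^n$. It implies Conjecture \ref{conj:bhw} \cite[Theorem 4.2.1]{malikiosis}, and Xue \cite{xue} has recently established it for subgroups of rank at most two.

A failure of \eqref{eq:mono} for some convex body would not by itself rule out this approach. When the $q_i(K)$ take two values $s>r$, the argument applies \eqref{eq:mono} only to slices with $q_1\leq s$, whose translates by $s\Z^n$ are pairwise disjoint. One could hope that \eqref{eq:mono} holds under this strong restriction, at least near equality in \eqref{eq:first}. Our main result shows that it fails there by an exponential factor.

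\begin{theorem}
\label{thm:main}
Let $r\geq 2$, $s=r+1$ and $c=1/(256s^4)$. For every $n\geq c^{-1}\log(2s)$ there is a centrally symmetric lattice polytope $K\in\K^n$ with the following properties:
\begin{enumerate}
\item $q_1(K)=\dots=q_n(K)=s$, and $K$ lies in the interior of a convex body that tiles $\R^n$ by $s\Z^n$,
\item $\LE(K)=\delta_s(K)\,s^n\geq\big(1-4e^{-2cn}\big)s^n$,
\item $\delta_r(K)\leq s\,e^{-cn}$.
\end{enumerate}
If $r$ is even, one can take $K=-K$.
\end{theorem}

Thus $K$ attains \eqref{eq:first} up to an exponentially small relative error, and yet it misses almost every class of the \emph{smaller} modulus. The prism $K\times[0,r-1]$ is nearly extremal in Conjecture \ref{conj:bhw}, and the one instance of \eqref{eq:mono} that the argument would use for it is false by a factor of order $e^{cn}$.

The construction takes the cube $[0,r]^n$ and refines $\Z^n$ by a random linear code, a method familiar from the work of Rush \cite{rush} and Loeliger \cite{loeliger} on packings. We then cut the cube by exponentially many half-spaces that spare almost all points of $\Z^n$. One family of cuts makes the translates by the dilated lattice disjoint. The other removes almost all classes that the refinement has created. It can do so because the points of a shifted copy of $\Z$ in $[0,r]$ are in general not centered at $r/2$.

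Our second result shows that consecutive moduli are exceptional.

\begin{theorem}
\label{thm:gap}
Let $K\in\K^n$, let $1\leq r<s$ be integers and let $\delta=\delta_s(K)>0$.
\begin{enumerate}
\item If $s-r\geq 4/\delta$, or if $\delta>1/2$ and $s-r\geq 4$, then $\delta_r(K)\geq\delta$.
\item If $\delta>1/2$ and $s-r\geq 2$, then for every integer $N\geq1$
\[
1-\delta_r(K)\leq(2N+1)(1-\delta)+2n\,s^{-N}.
\]
\end{enumerate}
\end{theorem}

The conditions in i) do not involve $n$. Choosing $N=\lceil 2\log_2 n\rceil$ in ii) and comparing with Theorem \ref{thm:main}, we find exactly which pairs of moduli allow a collapse.

\begin{corollary}
\label{cor:dichotomy}
Let $2\leq r<s$. There are bodies $K_n\in\K^n$ with $1-\delta_s(K_n)=o(1/\log n)$ and $\delta_r(K_n)\not\to1$ as $n\to\infty$ if and only if $s=r+1$. In that case $1-\delta_s(K_n)$ and $\delta_r(K_n)$ can both be exponentially small.
\end{corollary}

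The second approach in \cite{malikiosis} considers all slices at congruent heights together. For two moduli, it leads to the following case of \cite[Conjecture 3.2.1]{malikiosis}.

\begin{conjecture}[Malikiosis]
\label{conj:family}
Let $r\leq s$ be positive integers and let $K_0,\dots,K_m\subseteq\R^k$ be non-empty compact convex sets with $(K_j-K_j)\cap s\Z^k=\{0\}$ and
\begin{equation}
\label{eq:disjoint}
(K_i-K_j)\cap r\Z^k=\emptyset\qquad\text{for } i\neq j.
\end{equation}
Then
\begin{equation}
\label{eq:family}
\sum_{j=0}^m\LE(K_j)\leq s^k.
\end{equation}
\end{conjecture}

Malikiosis verified this for $k\leq2$, for $r\mid s$ and for two sets. He introduced it as a sufficient condition for Conjecture \ref{conj:bhw}. We show that for subsets of a tile it is also necessary.

\begin{theorem}
\label{thm:converse}
Let $2\leq r\leq s$ and $m\geq1$, and let $T\in\K^k$ tile $\R^k$ by $s\Z^k$. Let $K_0,\dots,K_m$ be non-empty compact convex sets satisfying \eqref{eq:disjoint}, each contained in a translate of $\inter T$. If \eqref{eq:family} fails, then Conjecture \ref{conj:bhw} fails in dimension $k+m$. If in addition $r\geq3$, then in infinitely many dimensions it fails for origin-symmetric bodies, by a factor exponential in the dimension.
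\end{theorem}

So a proof of Conjecture \ref{conj:bhw} has to yield \eqref{eq:family} for subsets of a tile. For $r\geq3$, the same is true of a proof for origin-symmetric bodies that loses a factor $e^{o(n)}$. Condition \eqref{eq:disjoint} gives $\sum_j\delta_r(K_j)\leq1$, and hence \eqref{eq:family} holds whenever every $K_j$ satisfies \eqref{eq:mono}, for instance in the range of Theorem \ref{thm:gap} i). By Theorem \ref{thm:main}, counting residue classes one set at a time cannot settle the case $s=r+1$. We stress that the bodies of Theorem \ref{thm:main} are not counterexamples to either conjecture, and that we leave both conjectures undecided.

The remaining sections are arranged as follows. Section \ref{sec:pre} fixes notation and quotes two standard tools. Section \ref{sec:consecutive} contains the construction for Theorem \ref{thm:main}. Theorem \ref{thm:gap} is proved in Section \ref{sec:gap} and Theorem \ref{thm:converse} in Section \ref{sec:families}.

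\section{Preliminaries}
\label{sec:pre}

We write $|x|$ for the Euclidean norm, $e_1,\dots,e_n$ for the standard basis and $[n]=\{1,\dots,n\}$. A convex body $T$ \emph{tiles} $\R^n$ by a lattice $L$ if its $L$-translates cover $\R^n$ and have pairwise disjoint interiors. In this case $\inter T-\inter T$ contains no non-zero point of $L$. An example is the Dirichlet--Voronoi cell of $L$, whose interior is
\[
V(L)=\big\{x\in\R^n:|x|<|x-z|\text{ for all }z\in L\setminus\{0\}\big\}.
\]

The quantities $\LE$, $\lambda_i$, $q_i$ and $\delta_r$ are defined in the same way for any full-dimensional lattice $\Lambda$, and a linear map taking $\Lambda$ to $\Z^n$ preserves them. For an integer $r\geq1$, the inequality $q_i(K)\leq r$ is equivalent to $\lambda_i(K)>2/r$. Therefore
\begin{equation}
\label{eq:qi}
q_i(K)\leq r\quad\Longleftrightarrow\quad\dim\spann\Big(\tfrac1r(K-K)\cap\Lambda\Big)<i.
\end{equation}

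We use one result from probability \cite[Theorem 2]{hoeffding} and one from additive number theory \cite[Ch.~4]{nathanson}.

\begin{theorem}[Hoeffding]
\label{thm:hoeffding}
Let $Z$ be a sum of $N$ independent random variables, each with values in an interval of length $\ell$, and let $\tau>0$. Then each of the events $Z\geq\EE Z+\tau N$ and $Z\leq\EE Z-\tau N$ has probability at most $\exp(-2\tau^2N/\ell^2)$.
\end{theorem}

\begin{theorem}[Kneser]
\label{thm:kneser}
Let $B$ be a non-empty subset of a finite abelian group, let $B_t=B+\dots+B$ be its $t$-fold sumset and let $H=\{h:B_t+h=B_t\}$. Then $|B_t|\geq t|B+H|-(t-1)|H|$.
\end{theorem}

\section{Consecutive moduli}
\label{sec:consecutive}

In this section, $r,s,c$ and $n$ are as in Theorem \ref{thm:main}. We set
\[
p=r^2,\qquad k=\Big\lfloor\frac{cn}{\log r}\Big\rfloor\geq1,\qquad C=(\Z/p\Z)^k,\qquad o=\Big(\frac r2,\dots,\frac r2\Big)\in\R^n.
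\]
These choices give
\begin{equation}
\label{eq:parameters}
|C|\leq e^{2cn},\qquad r^{-k}\leq r\,e^{-cn},\qquad 4e^{-2cn}\leq s^{-2}.
\end{equation}

Let $A$ be an $n\times k$ matrix over $\Z/p\Z$. It defines a homomorphism
\[
\theta\colon C\to\R^n/\Z^n,\qquad\theta(a)=\tfrac1pAa.
\]
Let $\Lambda_a\subseteq\R^n$ be the coset of $\Z^n$ given by $\theta(a)$. Then $\Lambda=\bigcup_{a\in C}\Lambda_a$ is a lattice containing $\Z^n$. For $a\in C\setminus\{0\}$, let $d(a)$ be the order of $a$ and let
\[
I_a=\big\{i\in[n]:\theta_i(a)=1/d(a)\text{ in }\R/\Z\big\}.
\]
We consider the convex set $M$ of all $x\in[0,r]^n$ with
\begin{equation}
\label{eq:cuts}
x-o\in V(s\Lambda)\qquad\text{and}\qquad\Big|\sum_{i\in I_a}\Big(x_i-\frac r2\Big)\Big|\leq\frac{|I_a|}{8}\quad\text{for all }a\neq0.
\end{equation}
It is symmetric about $o$. We first show that, for a suitable matrix, the cuts \eqref{eq:cuts} remove very few points of $\Z^n$ from the cube.

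\begin{lemma}
\label{lemma:many}
There is a matrix $A$ such that $|I_a|\geq n/(2p)$ for all $a\neq0$ and $|M\cap\Z^n|\geq(1-4e^{-2cn})s^n$.
\end{lemma}

\begin{proof}
Choose $A$ and $u\in\{0,\dots,r\}^n$ independently and uniformly at random. Let $\sigma^2=(s^2-1)/12$ be the variance of $u_i$. The terms $(u_i-r/2)^2$ lie in $[0,s^2/4]$ and have mean $\sigma^2$. By Theorem \ref{thm:hoeffding},
\begin{equation}
\label{eq:ev1}
\PP\Big(|u-o|^2\geq\big(\sigma^2+\tfrac1{32}\big)n\Big)\leq\exp\Big(-\frac{n}{32s^4}\Big)\leq e^{-4cn}.
\end{equation}

Now fix $a\neq0$ and write $d=d(a)$, so that $2\leq d$ and $d\mid p$. The entries of $a$ generate the subgroup of order $d$ in $\Z/p\Z$. Hence $\theta_1(a),\dots,\theta_n(a)$ are independent and uniform in $\frac1d\Z/\Z$. We put
\[
Z_a=\min_{z\in\Lambda_a}|u-o-sz|^2=\sum_{i=1}^n\dist\Big(u_i-\frac r2-s\theta_i(a),\,s\Z\Big)^2.
\]
In the group $\R/s\Z$, the variable $u_i$ is uniform on the subgroup of order $s$, and $s\theta_i(a)$ is uniform on the subgroup of order $d$. These orders are coprime, so the difference is uniform on the subgroup of order $sd$. The representative of $u_i-r/2-s\theta_i(a)$ in $[-s/2,s/2)$ is therefore uniform on an arithmetic progression with $sd$ terms and step $1/d$. Its second moment is at least its variance, which is
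\[
\frac{(sd)^2-1}{12d^2}=\sigma^2+\frac{1-d^{-2}}{12}\geq\sigma^2+\frac1{16}.
\]
The summands of $Z_a$ are independent and lie in $[0,s^2/4]$. Thus
\begin{equation}
\label{eq:ev2}
\PP\Big(Z_a\leq\big(\sigma^2+\tfrac1{32}\big)n\Big)\leq\exp\Big(-\frac{n}{32s^4}\Big)\leq e^{-4cn}.
\end{equation}
Next, $|I_a|$ is binomial with mean $n/d\geq n/p$, whence
\begin{equation}
\label{eq:ev3}
\PP\Big(|I_a|<\frac n{2p}\Big)\leq\exp\Big(-\frac{n}{2p^2}\Big)\leq e^{-4cn}.
\end{equation}
Finally, we condition on $A$ and apply Theorem \ref{thm:hoeffding} to the variables $u_i$, $i\in I_a$, with $\ell=r$ and $\tau=1/8$. This gives
\begin{equation}
\label{eq:ev4}
\PP\bigg(|I_a|\geq\frac n{2p}\text{ and }\Big|\sum_{i\in I_a}\Big(u_i-\frac r2\Big)\Big|>\frac{|I_a|}8\bigg)\leq2\exp\Big(-\frac{n}{64r^4}\Big)\leq2e^{-4cn}.
\end{equation}

Let $E$ be the union of the event in \eqref{eq:ev1} and of the events in \eqref{eq:ev2}--\eqref{eq:ev4} for all $a\neq0$. By \eqref{eq:parameters}, we have $\PP(E)\leq4|C|e^{-4cn}\leq4e^{-2cn}$. We fix a matrix $A$ for which the conditional probability of $E$ is at most $4e^{-2cn}$. This number is less than $1$, and the events in \eqref{eq:ev3} depend on $A$ only. So $|I_a|\geq n/(2p)$ for all $a\neq0$.

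It remains to see that $u\in M$ whenever $E$ does not occur. The second condition in \eqref{eq:cuts} holds by \eqref{eq:ev4}. If $z\in\Lambda_a$ with $a\neq0$, then $|u-o|^2<Z_a\leq|u-o-sz|^2$ by \eqref{eq:ev1} and \eqref{eq:ev2}. If $z\in\Z^n\setminus\{0\}$, then $|u-o|<|u-o-sz|$, because $|u_i-r/2|<s/2$ for all $i$. Hence $u-o\in V(s\Lambda)$.
\end{proof}

The same cuts remove almost all classes modulo $r\Lambda$.

\begin{lemma}
\label{lemma:few}
Let $A$ be as in Lemma \ref{lemma:many}. Then $M\cap\Lambda$ meets at most $s\,e^{-cn}r^n$ classes of $\Lambda/r\Lambda$.
\end{lemma}

\begin{proof}
Since $I_a\neq\emptyset$ for all $a\neq0$, the map $\theta$ is injective, and so $\Lambda/\Z^n\cong C$. Consequently, the sublattice
\[
\Lambda'=\bigcup_{a\in rC}\Lambda_a
\]
has index $|C/rC|=r^k$ in $\Lambda$. It contains $r\Lambda$, so it consists of $r^{n-k}$ classes modulo $r\Lambda$.

Now let $a\notin rC$ and $d=d(a)$. As $p=r^2$, we have $ra\neq0$. Thus $d$ divides $r^2$ but not $r$. In particular $d$ is not squarefree, and so $d\geq4$.

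The coset $\Lambda_a$ splits into $r^n$ classes modulo $r\Z^n$. For $i\in I_a$, the $i$-th coordinates of the points in such a class are congruent to $1/d+j_i$ modulo $r$, for a unique $j_i\in\{0,\dots,r-1\}$. If the class is chosen uniformly at random, then the $j_i$ are independent and uniform. Suppose that the class contains a point $x\in M$. Since $0\leq x_i\leq r$ and $0<1/d<1$, we must have $x_i=1/d+j_i$. By \eqref{eq:cuts}, it follows that
\[
\sum_{i\in I_a}\Big(j_i-\frac{r-1}2\Big)=\sum_{i\in I_a}\Big(x_i-\frac r2\Big)+\Big(\frac12-\frac1d\Big)|I_a|\geq\frac{|I_a|}8.
\]
By Theorem \ref{thm:hoeffding}, the share of classes with this property is at most
\[
\exp\Big(-\frac{|I_a|}{32r^2}\Big)\leq\exp\Big(-\frac n{64r^4}\Big)\leq e^{-4cn}.
\]

Each class modulo $r\Z^n$ is contained in a single class modulo $r\Lambda$. Summing over $a$ and using \eqref{eq:parameters}, we see that $M\cap\Lambda$ meets at most
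\[
r^{n-k}+|C|e^{-4cn}r^n\leq\big(re^{-cn}+e^{-2cn}\big)r^n\leq s\,e^{-cn}r^n
\]
classes modulo $r\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to find a body with the stated properties for the lattice $\Lambda$ given by Lemma \ref{lemma:many}. Let $S=M\cap\Z^n$ and $K=\conv\,S$. Then $K\subseteq M$ is a polytope with vertices in $\Lambda$, and it is symmetric about $o$.

By Lemma \ref{lemma:many} and \eqref{eq:parameters}, fewer than $s^{n-1}$ points of the grid $\{0,\dots,r\}^n$ are missing from $S$. For each $i\in[n]$, one of the $s^{n-1}$ grid lines in direction $e_i$ is therefore contained in $S$. So $re_i\in K-K$ for all $i$. This shows that $K\in\K^n$ and, by \eqref{eq:qi}, that $q_n(K)\geq s$. On the other hand, $K\subseteq o+V(s\Lambda)$ lies in the interior of a tile for $s\Lambda$. Hence $(K-K)\cap s\Lambda=\{0\}$ and $q_1(K)\leq s$. This proves i).

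In particular, the lattice points of $K$ are pairwise incongruent modulo $s\Lambda$, and ii) follows from $S\subseteq K\cap\Lambda$. Statement iii) follows from Lemma \ref{lemma:few}. If $r$ is even, then $o\in\Lambda$ and we replace $K$ by $K-o$.
\end{proof}

\begin{remark}
\label{rem:robust}
The construction also shows that Conjecture \ref{conj:family} has no approximate version in terms of lattice points. Let $t$ run through representatives of $\Lambda/\Lambda'$. This gives $r^k\geq e^{cn}/r$ bodies $K+t$, each with almost $s^n$ lattice points. The sets $S+t$ contain all but a share $4e^{-2cn}$ of these points, and no two of them meet a common class modulo $r\Lambda$.
\end{remark}

\section{Non-consecutive moduli}
\label{sec:gap}

For $K\in\K^n$ and $\mu>0$, let $\alpha_K(\mu)\in(0,1]$ be the measure of the image of $\mu K$ in the torus $\R^n/\Z^n$. We compare $\delta_r$ and $\delta_s$ by means of this function. Part iv) of the next lemma is a version for arbitrary convex bodies of a covering radius estimate of Guruswami, Micciancio and Regev \cite{gmr}.

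\begin{lemma}
\label{lemma:alpha}
Let $K\in\K^n$, $\mu>0$ and let $s\geq2$ be an integer.
\begin{enumerate}
\item There is a measurable set $T\subseteq\mu K$ of volume $\alpha_K(\mu)$ whose points are pairwise incongruent modulo $\Z^n$.
\item $\alpha_K(\mu)$ is non-decreasing and $\mu^{-n}\alpha_K(\mu)$ is non-increasing in $\mu$.
\item $\alpha_K\big((1+\mu)/s\big)\geq\delta_s(K)\,\alpha_K(\mu)$.
\item If $\delta_s(K)=1$, then $\alpha_K\big(1/(s-1)\big)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $h>0$, let $R_h$ be the set of $x\in K$ such that $x-hz\notin K$ for all lexicographically positive $z\in\Z^n$. This set is measurable, and it contains exactly one point from each class modulo $h\Z^n$ that meets $K$. So $T=\mu R_{1/\mu}$ satisfies i), and $\mu^{-n}\alpha_K(\mu)=\vol(R_{1/\mu})$.

By convexity, $R_{h'}\subseteq R_h$ for $h'\leq h$. This gives the second assertion of ii). The first holds because $\mu K$ is contained in a translate of $\mu'K$ for $\mu\leq\mu'$.

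For iii), let $S\subseteq K\cap\Z^n$ consist of $\delta_s(K)s^n$ points that are pairwise incongruent modulo $s\Z^n$. If $x+\xi\equiv x'+\xi'$ modulo $s\Z^n$ with $x,x'\in S$ and $\xi,\xi'\in T$, then $\xi=\xi'$ and thus $x=x'$. Hence $\frac1s(S+T)$ is a subset of $\frac{1+\mu}sK$ of volume $\delta_s(K)\alpha_K(\mu)$ that maps injectively to the torus.

For iv), start from a large $\mu$ with $\alpha_K(\mu)=1$ and apply iii) repeatedly. The iterates of $\mu\mapsto(1+\mu)/s$ converge to $1/(s-1)$, and $\alpha_K$ is continuous by ii).
\end{proof}

The following rounding argument uses a fundamental domain inside a small dilate of $K$, as in the covering radius bounds of \cite{fl}.

\begin{lemma}
\label{lemma:rounding}
Let $K\in\K^n$ and let $1\leq r<s$ be integers. Then
\[
\delta_r(K)\geq\delta_s(K)-2\Big(1-\alpha_K\Big(\frac{s-r}{s+r}\Big)\Big).
\]
\end{lemma}

\begin{proof}
Let $\mu=(s-r)/(s+r)$ and take $T\subseteq\mu K$ from Lemma \ref{lemma:alpha} i). The set $F=T\cup\big([0,1)^n\setminus(T+\Z^n)\big)$ contains exactly one point of each class modulo $\Z^n$. Choose $u\in[0,1)^n$ uniformly at random and write
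\[
su=x+\xi,\qquad ru=y-\eta\qquad\text{with }x,y\in\Z^n\text{ and }\xi,\eta\in F.
\]
Then $x$ is uniform modulo $s\Z^n$, $y$ is uniform modulo $r\Z^n$, and each of $\xi$ and $\eta$ is uniform in $F$. So, with probability at least $\delta_s(K)-2(1-\alpha_K(\mu))$, we have $\xi,\eta\in T$ and $x-sw\in K$ for some $w\in\Z^n$. In that case
\[
y-rw=\frac rs(x-sw)+\frac rs\,\xi+\eta\in\Big(\frac rs+\frac rs\,\mu+\mu\Big)K=K.
\]
The event that $y$ is congruent modulo $r\Z^n$ to a point of $K$ has probability $\delta_r(K)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Let $S=K\cap\Z^n$. Throughout, we use that for every integer $t\geq1$
\begin{equation}
\label{eq:gapt}
s-r\geq2t\quad\Longrightarrow\quad\frac{s-r}{s+r}\geq\frac{2t}{2s-2}=\frac t{s-1}.
\end{equation}

Suppose first that $\delta>1/2$. By the pigeonhole principle, $S+S\subseteq2K$ meets every class modulo $s$. Lemma \ref{lemma:alpha} iv), applied to $2K$, yields $\alpha_K(2/(s-1))=1$. If $s-r\geq4$, then \eqref{eq:gapt} and Lemma \ref{lemma:rounding} give $\delta_r(K)\geq\delta$.

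To prove ii), let $\mu_j=(1+s^{-j})/(s-1)$. Then $\alpha_K(\mu_0)=1$ and $\mu_{j+1}=(1+\mu_j)/s$. By Lemma \ref{lemma:alpha} iii), we have $\alpha_K(\mu_N)\geq\delta^N$. Part ii) of that lemma and Bernoulli's inequality now give
\[
\alpha_K\Big(\frac1{s-1}\Big)\geq\delta^N\big(1+s^{-N}\big)^{-n}\geq1-N(1-\delta)-ns^{-N}.
\]
Statement ii) follows from Lemma \ref{lemma:rounding} and \eqref{eq:gapt} with $t=1$.

It remains to treat the case $s-r\geq4/\delta$. After a lattice translation, $0\in S$. If $S=\{0\}$, there is nothing to prove. Otherwise, let $W=\spann\,S$, $d=\dim W$, $\Gamma=W\cap\Z^n$ and $P=\conv\,S$, and let $\Gamma'\subseteq\Gamma$ be the lattice generated by $S$. The image $B$ of $S$ in the group $G=\Gamma'/s\Gamma'$ contains $0$, generates $G$ and satisfies $|B|\geq\delta s^n\geq\delta|G|$.

Let $t=\lceil2/\delta\rceil-1\geq1$. We claim that $B_t=G$. Otherwise, the group $H$ in Theorem \ref{thm:kneser} is a proper subgroup. Then $B$ meets at least two cosets of $H$, and we obtain the contradiction
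\[
|B_t|\geq t|B+H|-\frac{t-1}2|B+H|\geq\frac{t+1}2\,\delta|G|\geq|G|.
\]
So $tP$ meets every class of $\Gamma'/s\Gamma'$. By Lemma \ref{lemma:alpha} iv), the set $\frac t{s-1}P+\Gamma'$ has full measure in $W$, and so does $\frac t{s-1}P+\Gamma$. Since $2t<4/\delta\leq s-r$, we may combine \eqref{eq:gapt} with Lemma \ref{lemma:rounding} for the body $P$ and the lattice $\Gamma$ in $W$. For any integer $h\geq 1$, points of $\Gamma$ are congruent modulo $h\Gamma$ exactly if they are congruent modulo $h\Z^n$. Hence the lemma states that
\[
r^{n-d}\,\delta_r(K)\geq s^{n-d}\,\delta_s(K),
\]
which implies $\delta_r(K)\geq\delta$.
\end{proof}

\section{Families of convex sets}
\label{sec:families}

For the proof of Theorem \ref{thm:converse}, we start from a sheared product of $T$ and a cube, which is extremal in Conjecture \ref{conj:bhw}. We then replace the fiber over one vertex of the cube by the whole family.

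\begin{proof}[Proof of Theorem \ref{thm:converse}]
Choose $t_0,\dots,t_m\in\R^k$ with $K_j\subseteq t_j+\inter T$. Let $L\colon\R^m\to\R^k$ be the affine map with $L(0)=t_0$ and $L(re_j)=t_j$ for $j\in[m]$, and let $Y=\{0,\dots,r-1\}^m\setminus\{0\}$. Since the $K_j$ are compact, we may move all $t_j$ by the same small generic vector. So we can assume that no lattice point lies on the boundary of $L(y)+T$ for $y\in Y$. As $T$ tiles by $s\Z^k$, the set
\[
S_y=\big(L(y)+\inter T\big)\cap\Z^k
\]
then contains exactly one point of each class modulo $s$. We define
\[
K=\conv\Big(\big(K_0\times\{0\}\big)\cup\bigcup_{j=1}^m\big(K_j\times\{re_j\}\big)\cup\bigcup_{y\in Y}\big(S_y\times\{y\}\big)\Big).
\]
The lattice points of a hyperplane in $\R^k$ meet at most $s^{k-1}$ classes modulo $s$. So each $S_y$ spans $\R^k$ affinely, and $K\in\K^{k+m}$. If \eqref{eq:family} fails, then
\begin{equation}
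\label{eq:count}
\LE(K)\geq(r^m-1)s^k+\sum_{j=0}^m\LE(K_j)>s^kr^m.
\end{equation}

We claim that
\begin{equation}
\label{eq:minima}
\tfrac1r(K-K)\cap\Z^{k+m}\subseteq\R^k\times\{0\}\qquad\text{and}\qquad\tfrac1s(K-K)\cap\Z^{k+m}=\{0\}.
\end{equation}
Let $(x,y)\in K$. The list of generating points shows that $y\in[0,r]^m$. It also shows that $y_j=r$ forces $y=re_j$ and $x\in K_j$, and that $y=0$ forces $x\in K_0$. Now suppose that $(x,y),(x',y')\in K$ are congruent modulo $r\Z^{k+m}$ and that $y\neq y'$, say $y_j>y_j'$. Then $y_j=r$, so $y=re_j$ and $x\in K_j$. It follows that $y'\in\{0,r\}^m$, and therefore $x'\in K_i$ for some $i\neq j$, $0\leq i\leq m$. This contradicts \eqref{eq:disjoint} and proves the first part of \eqref{eq:minima}.

Since $\frac1s(K-K)\subseteq\frac1r(K-K)$, every lattice point of $\frac1s(K-K)$ is of the form $(z,0)$. All points $(x,y)\in K$ satisfy $x-L(y)\in\inter T$. Hence $sz\in\inter T-\inter T$, and so $z=0$. This proves the second part.

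By \eqref{eq:qi} and \eqref{eq:minima}, we have $q_i(K)\leq s$ for all $i$ and $q_i(K)\leq r$ for $i>k$. In view of \eqref{eq:count}, $K$ violates Conjecture \ref{conj:bhw}.

Finally, let $r\geq3$ and $\gamma=\LE(K)/(s^kr^m)>1$. For $N\geq1$, let $K^N$ be the $N$-fold Cartesian power of $K$, and consider the origin-symmetric body
\[
Q=\conv\big((K^N\times\{1\})\cup(-K^N\times\{-1\})\big)\in\K^{(k+m)N+1}.
\]
Its section at height $0$ is $\cs(K^N)$. For $h\in\{r,s\}$ we have $2/h<1$, so the lattice points of $\frac1h(Q-Q)=\frac2hQ$ all lie in $\frac1h(K-K)^N\times\{0\}$. By \eqref{eq:qi} and \eqref{eq:minima}, this gives $q_i(Q)\leq s$ for all $i$ and $q_i(Q)\leq r$ for $i>kN$. Therefore
\[
\frac{\LE(Q)}{\prod_iq_i(Q)}\geq\frac{2\,\LE(K)^N}{s^{kN}r^{mN+1}}=\frac2r\,\gamma^N,
\]
which grows exponentially with the dimension of $Q$.
\end{proof}

\end{document}
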